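\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\wh}{\widehat}
\newcommand{\La}{\Lambda}
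\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Real forms of the exchange dynamical quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $*$-structures on the exchange dynamical quantum group of a connected reductive group, allowing the parameter $q=e^\hbar$ to be a root of unity. They exist precisely when $\hbar$ is real or imaginary and the conjugation of the dynamical variable is given, up to a period, by an involution of the root datum. All of them are gauge transforms of one explicit $*$-structure, which is built from the dynamical Weyl group. The proof rests on a determination of all automorphisms of these Hopf algebroids. We then find all pairs of $*$-structures that are compatible with the canonical pairing. For $GL(n)$, real $\hbar$ and the standard conjugation, one of these pairs is the one found by Koelink and van Norden.
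\end{abstract}

\maketitle

\section{Introduction}

Etingof and Varchenko \cite{EV1}, \cite{EV2} developed $\h$-Hopf algebroids as the algebraic structure behind the quantum dynamical Yang--Baxter equation. Their basic examples are the exchange dynamical quantum groups. These are built from intertwining operators between Verma modules of a quantized enveloping algebra, and for $GL(n)$ they have a presentation by RLL-relations.

Harmonic analysis on such an object requires a $*$-structure. Koelink and Rosengren \cite{KR} gave one for $SL(2)$ and related the resulting dynamical $SU(2)$ quantum group to the Askey--Wilson polynomials. Rosengren \cite{Ro} showed that the $R$-matrix pairs a dynamical quantum group with its co-opposite, and Koelink and van Norden \cite{KvN2} defined when such a pairing is compatible with $*$-structures. In \cite{KvN} they treated $GL(n)$ by means of dynamical quantum minors. For the standard conjugation of the dynamical variable they constructed a $*$-structure, which defines the dynamical $U(n)$ quantum group. They found that it is not paired with itself, and they proved that it is paired with a second $*$-structure $\dagger$, see \cite[Thm.~7.11]{KvN}.

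Later work has gone in other directions. Hartwig \cite{Ha} extended the minors and the antipode to the elliptic $R$-matrix, and Kalmykov and Safronov \cite{KS} gave a categorical construction of the exchange groups. Timmermann \cite{Ti} introduced free dynamical quantum groups, and De Commer and Timmermann \cite{DT} studied dynamical $SU(2)$ on the operator algebraic level. Hoshino \cite{Ho} decided for which fixed values of the dynamical variable the associated module categories of flag type are unitarisable. We know of no classification of $*$-structures, even for $SL(2)$, and of no version of \cite[Thm.~7.11]{KvN} outside type $A$.

In this paper we solve both problems for the exchange group $\F_\hbar(G)$ of any non-abelian connected reductive group $G$. We prove in Theorem \ref{thm:real} that there is a $*$-structure for the conjugation $\la\mapsto\theta\bar\la+\xi$ if and only if $\hbar$ is real or imaginary, $\theta$ is an automorphism of the root datum and $\xi$ is a period, and we list all $*$-structures. In particular every real form of $G$, together with any of its Cartan subgroups, has a dynamical analogue, both for $q>0$ and for $|q|=1$. This differs from the ordinary quantum groups, where the involution has to preserve the positive roots up to sign, see Twietmeyer \cite{Tw}.

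In Theorem \ref{thm:pairs} we determine all pairs of $*$-structures that are compatible with the pairing. For $GL(n)$, and for all simple groups except $\mathrm{Spin}(4k)$, every $*$-structure has a partner. For $\mathrm{Spin}(4k)$ some have none. For real $\hbar\neq0$ the partner is obtained by conjugating with a Gaussian, which explains the operator $\dagger$ of \cite{KvN}, and no $*$-structure is its own partner. For $|q|=1$ no second $*$-structure is needed.

We include the rational case $\hbar=0$, and also roots of unity, which are left out in \cite{EV2}. For $GL(n)$ the results hold whenever $q^2\ne1$. In general they hold whenever the $q$-numbers of complex arguments are defined, with one exception: our proofs do not cover $q^2=-1$ if $G$ has a normal subgroup $PGL(2)$ or $G_2$.

In section \ref{sec:exchange} we describe $\F_\hbar(G)$ through a fusion product on its corepresentations. We reach roots of unity by the linear equation of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR}, as Etingof and Nikshych \cite{EN} did for small quantum groups. In section \ref{sec:sym} we construct symmetries, using the dynamical Weyl group \cite{EV3}. In section \ref{sec:rigid} we prove that there are no others. The first step there, which looks at the top two components of a tensor product, follows Neshveyev and Tuset \cite{NT}. The $*$-structures are classified in section \ref{sec:real}, and the pairing is treated in section \ref{sec:pairing}.

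\section{The exchange dynamical quantum groups}\label{sec:exchange}

In this section we fix the notation and present the construction of \cite{EV2} in a form that shows its symmetries and extends to roots of unity.

\subsection{$\h$-Hopf algebroids and $*$-structures}

Let $M$ be the field of meromorphic functions on a finite dimensional complex vector space $\h^*$. Put $T_\al(f)(\la)=f(\la+\al)$, and let $D$ be the algebra of difference operators $\sum f_\al T_\al$. We use $\h$-Hopf algebroids as defined in \cite[\S2.1]{KvN}. Thus $\A=\bigoplus\A_{\al\be}$ contains two copies $\mu_l(M)$ and $\mu_r(M)$ of $M$, with
\[
\mu_l(f)a=a\mu_l(T_\al(f)),\qquad \mu_r(f)a=a\mu_r(T_\be(f)),\qquad a\in\A_{\al\be},
\]
and it has a comultiplication $\Delta$, a counit $\varepsilon\colon\A\to D$ and an antipode $S$. Corepresentations are right corepresentations of finite dimension over $M$. In a basis of vectors $e_i$ of weights $\om(i)$ they are given by $e_j\mapsto\sum e_i\otimes t_{ij}$, where
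\[
t_{ij}\in\A_{\om(i),\om(j)},\qquad \Delta(t_{ij})=\sum_k t_{ik}\otimes t_{kj},\qquad \varepsilon(t_{ij})=\delta_{ij}T_{-\om(i)}.
\]

Let $g$ be a holomorphic or antiholomorphic affine bijection of $\h^*$, with linear part $g_0$. We put ${}^gf=f\circ g^{-1}$ in the first case and ${}^gf=\overline{f\circ g^{-1}}$ in the second.

\begin{defn}
A symmetry over $g$ is an additive bijection $\phi$ between $\h$-Hopf algebroids, either multiplicative or antimultiplicative, such that
\[
\phi(\mu_{l/r}(f))=\mu_{l/r}({}^gf),\qquad \Delta\phi=(\phi\otimes\phi)\Delta,\qquad \varepsilon\phi=\phi\varepsilon .
\]
Here $\phi$ sends $fT_\al\in D$ to ${}^gf\,T_{g_0\al}$, respectively to $T_{-g_0\al}\circ{}^gf$. An automorphism is a multiplicative symmetry $\A\to\A$ over the identity. A conjugation is an antiholomorphic affine involution $c$ of $\h^*$, and a $*$-structure over $c$ is an antimultiplicative involutive symmetry over $c$.
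\end{defn}

For $c(0)=0$ this is the notion of $*$-structure of \cite{KR}, \cite{KvN}. A symmetry sends the weight $(\al,\be)$ to $\pm(g_0\al,g_0\be)$, with the minus sign in the antimultiplicative case.

\subsection{Quantized enveloping algebras}

Let $G$ be a non-abelian connected reductive complex group. Let $P$ be the character lattice of a maximal torus, $P_+$ the set of dominant weights and $\h^*=\C\otimes P$. We write $\al_i$ and $h_i$ for the simple roots and coroots, $Q$ for the root lattice, $|\ga|$ for the height of $\ga\in Q_+=\sum\Z_{\ge0}\al_i$, and $\rho$ for half the sum of the positive roots. The automorphism group $\cG$ of the root datum is the semidirect product of the Weyl group $\cW$ and the stabiliser of $\{\al_i\}$. Let $(\cdot,\cdot)$ be the $\cG$-invariant symmetric form with radical $(\h^*)^\cW$ for which the short roots of each component have square length $2$.

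For $\hbar\in\C$ put $q^z=e^{\hbar z}$, $q_i^z=q^{z(\al_i,\al_i)/2}$ and $[z]_i=(q_i^z-q_i^{-z})/(q_i-q_i^{-1})$, with $[z]_i=z$ if $\hbar=0$. We assume throughout that
\begin{equation}\label{eq:assume}
\begin{gathered}
\hbar=0\quad\text{or}\quad q_i^2\ne1\text{ for all }i;\\
q^2\neq-1\quad\text{if $G$ has a normal subgroup $PGL(2)$ or $G_2$}.
\end{gathered}
\end{equation}
The first condition just says that $[z]_i$ is defined. We call $\hbar$ \emph{generic} if $\hbar=0$ or $q$ is not a root of unity. The group of \emph{periods} is
\[
\Xi=\{\xi\in\h^*: [\xi(h_i)]_i=0\text{ for all }i\}.
\]
It is given by $q^{2(\xi,Q)}=1$, or by $(\xi,Q)=0$ if $\hbar=0$, so it is stable under $\cG$.

Let $\cC_\hbar$ be the category of finite dimensional $P$-graded modules over Lusztig's form of the quantized enveloping algebra \cite{Lu}. They carry operators $E_i$, $F_i$ and their divided powers, and $[E_i,F_j]=\delta_{ij}[\al(h_i)]_i$ on the weight space $V[\al]$. The divided powers of the $E_i$ generate $U^+$, and those of the $F_i$ generate $U^-$. We use the symmetric coproduct
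\begin{equation}\label{eq:coproduct}
X_i(x\otimes y)=q^{(\be,\al_i)/2}X_ix\otimes y+q^{-(\al,\al_i)/2}x\otimes X_iy,\qquad X=E,F,
\end{equation}
where $x\in V[\al]$ and $y\in W[\be]$. The modules for $\hbar$ and $-\hbar$ are the same, and their coproducts are opposite. The $R$-matrix is a module isomorphism from the first tensor product to the second. It has the form $\cR=\sum_{\ga\in Q_+}\cR_\ga$, where $\cR_0(x\otimes y)=q^{(\al,\be)}x\otimes y$ and $\cR_\ga$ is, up to a power of $q$ depending on the weights, an element of degree $(\ga,-\ga)$ of the integral form of $U^+\otimes U^-$, see \cite[24.1.6, 32.1.5]{Lu}. The braiding is $\sigma=\mathrm{flip}\circ\cR$.

Let $V_\La$, $\La\in P_+$, be the Weyl module with highest weight vector $v_\La$. It is the universal module in $\cC_\hbar$ with highest weight $\La$, its character is given by Weyl's formula, and it is irreducible for generic $\hbar$. We write $\iota\colon V_{\La+\Pi}\to V_\La\otimes V_\Pi$ for the module map with $\iota v_{\La+\Pi}=v_\La\otimes v_\Pi$. Let $r_i$ be the skew derivations of $U^-$ of \cite[1.2.13]{Lu}.

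\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item Every object of $\cC_\hbar$ is a quotient of a direct sum of modules $V_\La\otimes V_\Pi$.
\item For each $i$ there is $\La\in P_+$ with $[\La(h_i)]_i\ne0$.
\item If $\hbar\ne0$, an element of $U^-$ of non-zero degree that is killed by all $r_i$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) see \cite[\S31.2]{Lu}. If (ii) fails, then $h_i$ takes only even values on $P$ and $q_i^2=-1$. So $\al_i$ belongs to a normal subgroup $PGL(2)$, or it is the short simple root of a component $B_k$, $k\geq2$, and $q^4=1$. Both cases are excluded by \eqref{eq:assume}.

For (iii) we use the PBW basis in divided powers of root vectors. Its dual basis for Lusztig's form consists of the same monomials in ordinary powers, up to powers of $q$ and of the $1-q_i^2$, see \cite[\S38.2]{Lu}. By the formulas for the braid group action, the root vectors are polynomials in the $F_i$ whose denominators involve only these factors and the $[-\al_j(h_i)]_i!$, $j\neq i$. None of these vanishes under \eqref{eq:assume}. So the PBW coordinates are linear combinations of pairings with words in the $F_i$, and these are iterates of the $r_i$.
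\end{proof}

\subsection{The fusion product}

For $V\in\cC_\hbar$ put $\wh V=M\otimes V$. This is an $M$-bimodule, with $xf=T_{-\al}(f)x$ for $x$ of weight $\al$. The elements of $V$ are called \emph{constant}, and module maps are extended $M$-linearly.

First let $\hbar$ be generic. Let $Z_\la$ be the Verma module with generator $z_\la$ of weight $\la-\rho$. Its Shapovalov form is the symmetric bilinear form for which $z_\la$ has norm $1$ and $E_i$ is adjoint to $F_i$. For a word $I=(i_1,\dots,i_k)$ put $E_I=E_{i_1}\cdots E_{i_k}$ and $F_I=F_{i_1}\cdots F_{i_k}$. Given $\ga\in Q_+$, choose words such that the $F_I$ form a basis of $U^-$ in degree $-\ga$. Let $(s_{II'}(\la))$ be the inverse of the Gram matrix of the $F_Iz_\la$, and put
\[
K_\ga(\la)=\sum_{I,I'}s_{II'}(\la)E_I\otimes F_{I'};\qquad\text{thus}\quad K_0=1,\quad K_{\al_i}(\la)=\frac{E_i\otimes F_i}{[\la(h_i)-1]_i}.
\]
For $x\in V[\al]$ and generic $\la$ there is a unique module map $\Phi^x_\la\colon Z_\la\to V\otimes Z_{\la-\al}$ with leading term $x\otimes z_{\la-\al}$, see \cite[\S2]{EV2}. It is given by
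\[
\Phi_\la^xz_\la=\sum_\ga(-1)^{|\ga|}q^{(\la+\rho,\ga)/2}K_\ga(\la-\al)(x\otimes z_{\la-\al}).
\]
Indeed, by \eqref{eq:coproduct} the operator $1\otimes E_i$ acts on this singular vector as $-q^{(\la+\rho,\al_i)/2}E_i\otimes1$, and this determines its Shapovalov products with the $F_Iz_{\la-\al}$. For $y\in W[\be]$ define $x\cdot y\in\wh{V\otimes W}$ by $(1\otimes\Phi^y_{\la-\al})\Phi^x_\la=\Phi^{x\cdot y}_\la$. Taking leading terms gives
\begin{equation}\label{eq:fusion}
x\cdot y=\sum_{\ga\in Q_+}J_\ga(x\otimes y),\qquad J_\ga=(-1)^{|\ga|}q^{(2\la-\al-\be,\ga)/2}K_\ga(\la-\al).
\end{equation}
We extend the product by $(fx)\cdot(f'y)=f\,T_{-\al}(f')\,x\cdot y$. Let $\vartheta$ be the map that multiplies a vector of weight $\al$ by
\[
\vartheta_\al(\la)=q^{(\la,\la)-(\la-\al,\la-\al)}.
\]

\begin{prop}\label{prop:fusion}
Formula \eqref{eq:fusion} extends to all $\hbar$ satisfying \eqref{eq:assume}. It defines an associative product and natural isomorphisms $\wh V\otimes_M\wh W\to\wh{V\otimes W}$. Its coefficients are invariant under translation by $\Xi$. If $\cdot'$ is the product for $-\hbar$, then
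\begin{gather}
\cR(x\cdot y)=q^{(\al,\be)}\,x\cdot'y,\label{eq:ABRR}\\
\sigma_{W,V}\circ(1\cdot\vartheta)\circ\sigma_{V,W}=\vartheta\cdot1.\label{eq:gauss}
\end{gather}
\end{prop}

\begin{proof}
Let $\hbar$ be generic. Associativity and naturality follow from the definition, and bijectivity follows from triangularity. The map $\cR\Phi^x_\la$ is an intertwiner for $-\hbar$ with leading coefficient $q^{(\al,\la-\al-\rho)}x$. Applying $\cR_{12}\cR_{12,3}=\cR_{23}\cR_{1,23}$ to $\Phi_\la^{x\cdot y}$ therefore gives \eqref{eq:ABRR}.

Drinfeld's Casimir operator \cite{Dr} acts on $Z_\la$ by $q^{(\la,\la)-(\rho,\rho)}$. So for irreducible $V$ the double braiding acts on the image of $\Phi^x_\la$ by $\vartheta_\al(\la)$ times a constant that depends only on $V$. The double braiding of $V$ with $W\otimes Z$ equals $(\sigma_{W,V}\otimes1)(1\otimes\sigma_{Z,V}\sigma_{V,Z})(\sigma_{V,W}\otimes1)$, and \eqref{eq:gauss} follows.

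Since $K_\ga$ is even in $\hbar$, equation \eqref{eq:ABRR} is the recursion
\begin{equation}\label{eq:recursion}
\bigl(q^{-(2\la-\al-\be,\ga)}-q^{(\be-\al-\ga,\ga)}\bigr)J_\ga=q^{-(\al,\be)}\sum_{0\le\ga'<\ga}\cR_{\ga-\ga'}J_{\ga'} ,
\end{equation}
which is the equation of \cite{ABRR}. It holds on all modules, hence in $U^+\otimes U^-$. For any $\hbar\ne0$ and $\ga\ne0$ the factor on the left is a non-zero function of $\la$. By induction, the coefficients of $J_\ga$ in a basis of the integral form have no pole along a hyperplane $\hbar=\hbar_0\ne0$, and they are rational in the $q^{2(\la,\al_i)}$. This defines the product at roots of unity and proves the periodicity, which is obvious for $\hbar=0$.

Tensor products of Weyl modules depend holomorphically on $\hbar$. So at a root of unity all the identities hold on these modules by continuity, and on all modules by Lemma \ref{lem:facts}(i).
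\end{proof}

We refer to the last argument by saying that an identity holds \emph{by continuity}.

\subsection{The $\h$-Hopf algebroid $\F_\hbar(G)$}

Let $\cO$ be the coalgebra of matrix coefficients of $\cC_\hbar$, and put $\A=\F_\hbar(G)=M\otimes M\otimes\cO$. The first two factors act as $\mu_l$ and $\mu_r$, and the bigrading and the comultiplication are those of $\cO$. Each $\wh V$ is a corepresentation, whose matrix elements in a constant basis are the usual ones. From now on a basis of $\wh V$ means any homogeneous basis over $M$. If $\pi\colon V\to W$ is a module map and $\pi(e_j)=\sum\pi_{ij}f_i$ in two such bases, then
\begin{equation}\label{eq:rel}
\sum_k\mu_l(\pi_{ik})\,t^V_{kj}=\sum_k\mu_r(\pi_{kj})\,t^W_{ik}.
\end{equation}
The same holds with all coefficients written on the right. As for $\cO$, these are defining relations of $\A$ as a module over $M\otimes M$. The multiplication is defined by the rule
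\begin{equation}\label{eq:mult}
\text{the matrix elements of $\wh{V\otimes W}$ in the basis $\{e_i\cdot f_k\}$ are the }t^V_{ij}t^W_{kl}.
\end{equation}
By Proposition \ref{prop:fusion} it is well defined and associative, and $\A$ is an $\h$-bialgebroid. Note that $\A_{\al\be}\ne0$ if and only if $\al,\be\in P$ and $\al-\be\in Q$.

A monoidal functor preserves duals, so $\wh{V^*}$ has a basis $\{e_i^\vee\}$ with $\mathrm{ev}(e_i^\vee\cdot e_j)=\delta_{ij}$ and $\mathrm{coev}(1)=\sum e_i\cdot e_i^\vee$. Let $t^\vee_{ij}$ be its matrix elements. Then $S(t_{ij})=t^\vee_{ji}$ defines an invertible antipode, the axioms being \eqref{eq:rel} for $\mathrm{ev}$ and $\mathrm{coev}$. For generic $\hbar$ this is the exchange dynamical quantum group of \cite{EV2}, with coefficients in $M$.

\begin{lemma}\label{lem:corep}
Every corepresentation of $\A$ is isomorphic to some $\wh V$. Every subcorepresentation of $\wh V$ comes from a submodule of $V$, and every intertwiner $\wh V\to\wh W$ is a module map.
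\end{lemma}

\begin{proof}
Let $X\subset\wh V$ be a subcorepresentation, and let $x=\sum f_je_j\in X$, where $\{e_j\}$ is a constant basis and $f_j\in M$. The coaction sends $x$ to $\sum e_i\otimes f_j\otimes t_{ij}\in X\otimes_\C M\otimes_\C\cO$. So $\sum\ell(f_j)\ell'(t_{ij})e_i\in X$ for all linear functionals $\ell$ on $M$ and $\ell'$ on $\cO$. Hence $X\cap V$ is a submodule, and taking for $\ell'$ the counit shows that it spans $X$. Applying this to graphs proves the claim on intertwiners.

A corepresentation with matrix $(x_{ij})$ embeds in a sum of copies of $\A$ by $e_j\mapsto(x_{ij})_i$. With the coaction $\Delta$ and the scalars $\mu_r(M)$, the space $\A$ is a union of corepresentations $\wh V$. This proves the first claim.
\end{proof}

\begin{prop}\label{prop:GLn}
If $q^2\ne1$, then $\F_\hbar(GL(n))$ is the $\h$-Hopf algebroid $\F_R(GL(n))$ of \cite{KvN}.
\end{prop}

\begin{proof}
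For generic $\hbar$ this goes back to \cite[\S6]{EV2}. Let $V=\C^n$, $a<b$ and $h_0(z)=(q^{-1}-q)/(q^{-2z}-1)$. The operator $q^{1/n}\cR$ multiplies $e_a\otimes e_a$ by $q$, fixes $e_a\otimes e_b$, and adds $(q-q^{-1})e_a\otimes e_b$ to $e_b\otimes e_a$. By \eqref{eq:recursion},
\[
e_a\cdot e_b=e_a\otimes e_b,\qquad e_b\cdot e_a=e_b\otimes e_a-h_0(z)\,e_a\otimes e_b,\qquad z=\la_a-\la_b .
\]
Therefore
\begin{align*}
q^{1/n}\sigma(e_a\cdot e_b)&=e_b\cdot e_a+h_0(z)\,e_a\cdot e_b,\\
q^{1/n}\sigma(e_b\cdot e_a)&=\bigl(1+h_0(z)h_0(-z)\bigr)e_a\cdot e_b+h_0(-z)\,e_b\cdot e_a .
\end{align*}
This is the $R$-matrix \cite[(2.2)]{KvN} followed by the flip. So \eqref{eq:rel} for $\sigma$ gives the RLL-relations, and we get a homomorphism $\F_R(M(n))\to\A$.

In degree $k$ its image is spanned by the matrix elements of $V^{\otimes k}$. It is free over $M\otimes M$ of rank $\binom{n^2+k-1}{k}$, the dimension of the $q$-Schur algebra \cite{Du}. The source is spanned by that many monomials \cite[Prop.~2.7]{KvN}, so the map is injective. The determinant goes to the matrix element of a one-dimensional corepresentation, which is invertible. After localising, the map is onto by Lemma \ref{lem:facts}(i), because every Weyl module is, up to a power of the determinant, a subquotient of some $V^{\otimes k}$.
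\end{proof}

\section{Symmetries}\label{sec:sym}

In this section we construct the symmetries from which the $*$-structures will be composed. We begin with the automorphisms.

\begin{defn}
A gauge cocycle is a family $u=(u_\al)_{\al\in P}$ of non-zero elements of $M$ such that
\[
u_\al\,T_{-\al}(u_\be)=k(\al,\be)\,u_{\al+\be},
\]
with constants $k(\al,\be)$ that depend only on the classes of $\al$ and $\be$ in $P/Q$. We put $\chi_u(\al,\be)=k(\al,\be)/k(\be,\al)$, and define the gauge transformation
\[
\Gamma_u(a)=\frac{\mu_r(u_\be)}{\mu_l(u_\al)}\,a,\qquad a\in\A_{\al\be}.
\]
\end{defn}

The $\Gamma_u$ form an abelian group of automorphisms of $\A$. We have $\Gamma_u=\id$ if and only if each $u_\al$ is a constant depending only on $\al+Q$, and we then call $u$ \emph{trivial}. The function $\chi_u$ is an alternating bicharacter of $P/Q$ which depends only on $\Gamma_u$. It equals $1$ if $P/Q$ is cyclic.

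\begin{lemma}\label{lem:transport}
Let $V\mapsto V'$ be an additive equivalence $\cC_\hbar\to\cC_{\hbar'}$, and let $x\mapsto x'$ be natural additive bijections $\wh V\to\wh{V'}$. Suppose that $(f_1xf_2)'={}^gf_1\,x'\,{}^gf_2$, and that $(x\cdot y)'\mapsto x'\cdot y'$ is a module isomorphism. Then there is a multiplicative symmetry $\F_\hbar(G)\to\F_{\hbar'}(G)$ over $g$ which sends the matrix elements in a basis $\{e_i\}$ to those in the basis $\{e_i'\}$. If the conditions hold with ${}^gf_2\,x'\,{}^gf_1$ and $y'\cdot x'$ instead, the same rule gives an antimultiplicative symmetry.
\end{lemma}

\begin{proof}
By naturality the rule sends the relations \eqref{eq:rel} to relations of the same kind, with the coefficients on the right in the second case. So it defines a bijection, which clearly respects $\Delta$ and $\varepsilon$. It is multiplicative, respectively antimultiplicative, by \eqref{eq:mult}.
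\end{proof}

We use one symbol for the map $x\mapsto x'$ and for the symmetry. Such a map is determined by $g$, by the choice between the two cases, and by its values on constant vectors. Let $\la\mapsto\bar\la$ be the conjugation fixing $P$. Proposition \ref{prop:fusion} gives the following multiplicative symmetries.

\begin{enumerate}
\item $L_\xi$ lies over the translation by $\xi\in\Xi$. It fixes all modules and all constant vectors.
\item If $\nu\in\cG$ permutes the simple roots, relabelling the weights and the generators gives a symmetry $\nu$ over $\nu$.
\item $\zeta\colon\F_\hbar(G)\to\F_{\bar\hbar}(G)$ lies over $\la\mapsto\bar\la$. It replaces $V$ by the conjugate vector space, with the same weights and operators.
\item $\kappa\colon\F_\hbar(G)\to\F_{-\hbar}(G)$ lies over the identity. It fixes all modules, and $\kappa x=q^{-(\al,\al)/2}x$ for $x$ of weight $\al$. By \eqref{eq:ABRR} we have $\kappa x\cdot'\kappa y=\cR\,\kappa(x\cdot y)$.
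\end{enumerate}

If $\hbar$ is real we put $\psi=\zeta$, and if $\hbar$ is imaginary we put $\psi=\zeta\kappa$. In both cases $\psi$ is an involutive symmetry of $\A$ over $\la\mapsto\bar\la$.

Let $V^\tau$ be the module obtained from $V$ by changing the sign of the weights and interchanging $E_i$ and $F_i$.

\begin{lemma}
The maps $\tau\colon\wh V\to\wh{V^\tau}$, given by $\tau(fx)=xf$ for constant $x$, define an antimultiplicative involutive symmetry over the identity.
\end{lemma}

\begin{proof}
By \eqref{eq:coproduct} the flip is a module isomorphism $(V\otimes W)^\tau\to W^\tau\otimes V^\tau$. Let $x$ and $y$ be constant of weights $\al$ and $\be$. Applying $\tau$ to \eqref{eq:fusion} replaces $\la$ by $\la+\al+\be$. So for generic $\hbar$ the flip of $\tau(x\cdot y)$ is
\[
\sum_\ga(-1)^{|\ga|}q^{(2\la+\al+\be,\ga)/2}\sum_{I,I'}s_{II'}(\la+\be)\,F_{I'}y\otimes E_Ix .
\]
Since $s_{II'}=s_{I'I}$, this is $\tau y\cdot\tau x$. At roots of unity the identity holds by continuity.
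\end{proof}

Finally we recall the dynamical Weyl group \cite[\S\S3--5]{EV3}. Let $\hbar$ be generic, $w\in\cW$, and $\la$ dominant, integral and large. Then $Z_{w\la}$ is embedded in $Z_\la$ by a product of divided powers of the $F_i$, and $\Phi^x_\la$ restricts to $\Phi^{A_w(\la)x}_{w\la}$. The operators $A_w(\la)\colon V[\al]\to V[w\al]$ extend to invertible rational functions of the $q^{(\la,\al_i)}$, or of $\la$ if $\hbar=0$. They are natural in $V$ and commute with fusion, and $A_{ww'}(\la)=A_w(w'\la)A_{w'}(\la)$ if the lengths add. (Passing from the coproduct of \cite{EV3} to ours changes them by constants on each weight space.) Define
\[
(B_wx)(w\la)=q^{(\al-w\al,\rho)/2}A_w(\la)x(\la),\qquad x\in\wh V\text{ of weight }\al .
\]
Then
\begin{equation}\label{eq:B}
\begin{gathered}
B_w(x\cdot y)=B_wx\cdot B_wy,\qquad B_{ww'}=B_wB_{w'}\ \text{ if the lengths add},\\
B_{s_i}x=F_i^{(m)}x\quad\text{if }x\in V[\al],\ m=\al(h_i),\ E_i^{(k)}x=0\text{ for all }k>0 .
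\end{gathered}
\end{equation}
For the last formula put $l=\la(h_i)$. The only term of $F_i^{(l)}\Phi^x_\la z_\la$ with second factor $F_i^{(l-m)}z_{\la-\al}$ comes from $x\otimes z_{\la-\al}$, and by \eqref{eq:coproduct} its first factor is $q_i^{-m/2}F_i^{(m)}x$.

By \cite[\S\S3, 5]{EV3}, $A_{s_i}(\la)$ is the product of Lusztig's braid group operator and a series $1+\sum_{k>0}c_kF_i^{(k)}E_i^k$, up to a power of $q$ on each weight space. Here $c_k$ is an exponential divided by a product of numbers $[l+j]_i$, $j\in\Z$, and the $c_k$ tend to $0$ in a common limit of $q^l$. So $B_w$ is defined and invertible at roots of unity, and \eqref{eq:B} holds there by continuity. By Lemma \ref{lem:transport}, $B_w$ is a multiplicative symmetry over $w$.

\section{Automorphisms and isomorphisms}\label{sec:rigid}

We now show that section \ref{sec:sym} accounts for all symmetries. We say that the weight $\La-\ga$ of $\wh V_\La$ has \emph{depth} $|\ga|$. The first lemma shows that only the depths $0$ and $1$ matter.

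\begin{lemma}\label{lem:depth}
Let $u$ be a family of $M$-linear weight preserving maps $\wh V_\La\to\wh V_\La$, $\La\in P_+$, such that $(u\cdot u)\iota=\iota u$. If $u$ fixes all $v_\La$ and $F_iv_\La$, then $u=\id$.
\end{lemma}

\begin{proof}
Suppose that $u=\id$ in all depths less than $d$, where $d\ge2$. Let $|\ga|=d$, and let $\Pi\in P_+$ be regular. For $x\in\wh V_{\La+\Pi}$ of weight $\La+\Pi-\ga$ write
\[
\iota x=p(x)\otimes v_\Pi+\sum_ip_i(x)\otimes F_iv_\Pi+\cdots .
\]
If $x=Yv_{\La+\Pi}$ with $Y\in U^-$, then $p(x)=Yv_\La$ and $p_i(x)=r_i(Y)v_\La$, up to powers of $q$ which do not depend on $Y$. In particular $p$ maps onto the weight space of weight $\La-\ga$.

Now expand $\iota x$ in fusion products. By triangularity, the term with second factor $v_\Pi$ is $p(x)\cdot v_\Pi$. The terms in which both factors have positive depth are fixed by $u\cdot u$. So $y=ux-x$ satisfies
\[
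\iota y=\bigl(up(x)-p(x)\bigr)\cdot v_\Pi+v_\La\otimes z,
\]
where $z$ has depth $d\geq2$. Comparing the coefficients of $v_\Pi$ and $F_iv_\Pi$ gives $p(y)=up(x)-p(x)$ and
\begin{equation}\label{eq:system}
p_i(y)=f_i\,E_ip(y),\qquad f_i=-\frac{q^{(2\la-\La-\Pi+\ga,\al_i)/2}}{[(\la-\La+\ga)(h_i)-1]_i},\qquad\text{for all }i.
\end{equation}

Let $\La$ be so large that $Y\mapsto Yv_\La$ is injective in depth at most $d$. We claim that the linear system \eqref{eq:system} forces $y=0$. It suffices to show that its matrix is injective in some limit of $\la$. If $\hbar\ne0$, let all $q^{(\la,\al_i)}$ tend to $0$. Then $f_i\to0$, and the system becomes $p_i(y)=0$, which has only the zero solution by Lemma \ref{lem:facts}(iii). If $\hbar=0$, divide by $f_i$ and let $\la\to\La-\ga+\rho$. The system becomes $E_ip(y)=0$, which has only the zero solution because $V_\La$ is irreducible.

So $u=\id$ in depth $d$ in every Weyl module with sufficiently large highest weight. For arbitrary $\La$ we take $\Pi$ large. Then $y=0$, so $up(x)=p(x)$, and the surjectivity of $p$ completes the induction.
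\end{proof}

To study depth $1$, fix $i$ and put $l=\la(h_i)$, $a=\La(h_i)$ and $b=\Pi(h_i)$, where $a,b>0$. By \eqref{eq:fusion} we have $v_\La\cdot y=v_\La\otimes y$ for constant $y$, and
\begin{equation}\label{eq:depthone}
F_iv_\La\cdot v_\Pi=F_iv_\La\otimes v_\Pi-q_i^{\,l+1-(a+b)/2}\frac{[a]_i}{[l+1-a]_i}\,v_\La\otimes F_iv_\Pi .
\end{equation}
Using $[l+1-a]_i+q_i^{l+1}[a]_i=q_i^a[l+1]_i$, we get
\begin{equation}\label{eq:iotaF}
\iota F_iv_{\La+\Pi}=q_i^{b/2}\bigl(F_iv_\La\cdot v_\Pi+r\,v_\La\cdot F_iv_\Pi\bigr),\qquad r=q_i^{(a-b)/2}\frac{[l+1]_i}{[l+1-a]_i}.
\end{equation}
There is also a module map $\iota_i\colon V_{2\La-\al_i}\to V_\La\otimes V_\La$ with
\begin{equation}\label{eq:iotai}
\iota_iv_{2\La-\al_i}=F_iv_\La\otimes v_\La-q_i^a\,v_\La\otimes F_iv_\La\ \in\ F_iv_\La\cdot v_\La+M\,v_\La\cdot F_iv_\La ,
\end{equation}
since this vector is singular.

\begin{cor}\label{cor:strict}
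Let $u\colon\wh V\to\wh V$ be natural in $V\in\cC_\hbar$, $M$-linear and weight preserving. If $u(x\cdot y)=ux\cdot uy$ for all $x$, $y$, and $uv_\La=v_\La$ for all $\La$, then $u=\id$.
\end{cor}

\begin{proof}
By naturality $u$ fixes the vector \eqref{eq:iotai}, so it fixes $F_iv_\La$. Now use Lemmas \ref{lem:depth} and \ref{lem:facts}(i).
\end{proof}

Let $\phi\colon\F_\hbar(G)\to\F_{\hbar'}(G)$ be a multiplicative symmetry over a translation $g(\la)=\la+\xi$. It sends the matrix of $\wh V_\La$ to the matrix of a corepresentation which has the same character and is generated by its vectors of weight $\La$. By Lemma \ref{lem:corep}, this comes from the Weyl module $V'_\La$ for $\hbar'$. So there are weight preserving bijections $u\colon\wh V_\La\to\wh V'_\La$, with $u(fx)={}^gf\,ux$, such that $\phi$ sends the matrix elements in a basis $\{e_i\}$ to those in $\{ue_i\}$. Each of them may be rescaled by a constant. Applying $\phi$ to \eqref{eq:rel}, and using \eqref{eq:mult} and Lemma \ref{lem:corep}, we see that
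\begin{equation}\label{eq:constant}
(u\cdot u)\,\iota\,u^{-1}\quad\text{and}\quad(u\cdot u)\,\iota_i\,u^{-1}\quad\text{are module maps.}
\end{equation}
Define functions by $uv_\La=u_\La v_\La$ and, if $\La(h_i)>0$, by $uF_iv_\La=u_{\La,i}F_iv_\La$. Consider the difference operators $U_\La=u_\La T_{-\La}$ and $U_{\La,i}=u_{\La,i}T_{\al_i-\La}$. We write $\sim$ for equality up to a non-zero constant.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item The $U_\La$ extend to operators $U_\al=u_\al T_{-\al}$, $\al\in P$, such that $U_\al U_\be\sim U_{\al+\be}$ and $U_{\La,i}\sim U_{\La-\al_i}$.
\item We have $\hbar'=\pm\hbar$ and $\xi\in\Xi$.
\item If $\hbar'=\hbar$ and $\xi=0$, then $U_{\La,i}U_\Pi=U_\La U_{\Pi,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluating the first map in \eqref{eq:constant} on the highest weight vector gives $U_\La U_\Pi\sim U_{\La+\Pi}$. Modulo constants this is a homomorphism from the monoid $P_+$ to a group, so it extends to $P=P_+-P_+$. The second map and \eqref{eq:iotai} give $U_{\La,i}U_\La\sim U_{2\La-\al_i}$. This proves (i).

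By (i), $U_\La U_{\Pi,i}=C\,U_{\La,i}U_\Pi$ for a constant $C$. By \eqref{eq:constant}, $u\cdot u$ sends the vector \eqref{eq:iotaF} to a multiple of the same vector for $\hbar'$. Hence $C\,{}^gr=r'$, where $r'$ is the function $r$ for $\hbar'$. This proves (iii).

For (ii) choose $\La$ with $[a]_i\ne0$, by Lemma \ref{lem:facts}(ii). Let $N$ and $N'$ be the zero sets of $[z]_i$ for $\hbar$ and $\hbar'$. The poles of $r$ are given by $l+1-a\in N$. In particular $r'$ is not constant, so $a\notin N'$ and the poles of $r'$ are given by $l+1-a\in N'$. Therefore $N+\xi(h_i)=N'$. As $N$ and $N'$ are groups, we get $\xi(h_i)\in N=N'$. The group $N$ is generated by $2\pi\sqrt{-1}/(\hbar(\al_i,\al_i))$, and is zero for $\hbar=0$. So it determines $\pm\hbar$.
\end{proof}

\begin{thm}\label{thm:aut}
Every automorphism of $\F_\hbar(G)$ is a gauge transformation.
\end{thm}

\begin{proof}
By Lemma \ref{lem:top}(i), $U_\al U_\be=k(\al,\be)U_{\al+\be}$ for a $2$-cocycle $k$ on $P$ with values in $\C^\times$. Its commutator $\chi(\al,\be)=k(\al,\be)/k(\be,\al)$ is an alternating bicharacter. Lemma \ref{lem:top}(iii) with $\Pi=\La$ shows that $U_{\La-\al_i}$ commutes with $U_\La$. So $\chi(\al_i,\La)=1$ for all regular $\La\in P_+$. These weights generate $P$, so $\chi$ factors through $P/Q$.

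Writing $P/Q$ as a sum of cyclic groups, we find a bicharacter $k_0$ of $P/Q$ with commutator $\chi$. Then $k/k_0$ is a symmetric cocycle on a lattice, hence a coboundary. So the $u_\al$ become a gauge cocycle after multiplication by constants. Composing $\phi$ with the inverse gauge transformation and rescaling $u$, we may assume that $u_\La=1$ for all $\La$.

By Lemma \ref{lem:top}(i) the $u_{\La,i}$ are now constants, and by (iii) they do not depend on $\La$. Choose a character $\eta$ of $P$ with $\eta(\al_i)=u_{\La,i}$. After composing with $\Gamma_\eta$ and dividing $u$ by $\eta(\La)$ on $\wh V_\La$, the maps $u$ fix all $v_\La$ and $F_iv_\La$. Then $(u\cdot u)\iota=\iota u$ by \eqref{eq:constant}, and Lemma \ref{lem:depth} gives $u=\id$. By Lemma \ref{lem:facts}(i) the matrix elements of the Weyl modules generate $\A$ over $M\otimes M$, so $\phi=\id$.
\end{proof}

\begin{thm}\label{thm:iso}
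Let $\theta\in GL(\h^*)$ and $\xi\in\h^*$. There is a multiplicative symmetry $\F_\hbar(G)\to\F_{\hbar'}(G)$ over $\la\mapsto\theta\la+\xi$ if and only if $\hbar'=\pm\hbar$, $\theta\in\cG$ and $\xi\in\Xi$.
\end{thm}

\begin{proof}
The conditions are sufficient by section \ref{sec:sym}. Conversely, let $\phi$ be such a symmetry. The bigrading shows that $\theta$ preserves $P$ and $Q$. By Lemma \ref{lem:corep}, $\theta$ preserves the span $\C[P]^\cW$ of the characters of modules. By Galois theory it normalises $\cW$, so it permutes the reflections $s_\be$. Since $\pm\be$ are the generators of $Q\cap\C\be$, it permutes the roots accordingly, and $\theta\in\cG$. Write $\theta=w\nu$ with $w\in\cW$ and $\nu$ permuting the simple roots, and apply Lemma \ref{lem:top}(ii) to $\phi\circ(B_w\nu)^{-1}$.
\end{proof}

\section{The dynamical real forms}\label{sec:real}

In this section we classify the $*$-structures on $\A=\F_\hbar(G)$. To construct an involution over each possible conjugation we need the relations between the symmetries of section \ref{sec:sym}.

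\begin{lemma}\label{lem:relations}
Let $\hbar$ be real or imaginary. The symmetries $\tau$, $\psi$ and $\nu$ commute with one another, and
\[
\nu B_w\nu^{-1}=B_{\nu w\nu^{-1}},\qquad \psi B_w\psi=B_w,\qquad \tau B_w\tau=(B_{w^{-1}})^{-1}.
\]
Conjugation by $\tau$, $\psi$, $\nu$ and $B_w$ sends $L_\xi$ to $L_\xi$, $L_{\bar\xi}$, $L_{\nu\xi}$ and $L_{w\xi}$, respectively.
\end{lemma}

\begin{proof}
The relations that do not involve $B_w$ are clear on constant vectors. For the others we may take $w=s_i$, by \eqref{eq:B}.

The maps $B_w$ and $L_\xi$ are natural and preserve the product exactly. The same holds for their conjugates, because natural maps commute with the module isomorphisms of Lemma \ref{lem:transport}. So by Corollary \ref{cor:strict} it suffices to compare both sides of each relation on $v_\La$. Put $m=\La(h_i)$. By \eqref{eq:B}, $B_{s_i}v_\La=F_i^{(m)}v_\La$. This vector is constant, and its weight has the same length as $\La$. This gives the relations with $L_\xi$, $\nu$ and $\psi$. In $V_\La^\tau$ the vector $F_i^{(m)}v_\La$ is again killed by the raising operators with index $i$. Hence
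\[
\tau B_{s_i}\tau B_{s_i}v_\La=E_i^{(m)}F_i^{(m)}v_\La=v_\La .\qedhere
\]
\end{proof}

Every conjugation has the form $c(\la)=\theta\bar\la+\xi$ with $\theta\in GL(\h^*)$.

\begin{thm}\label{thm:real}
$\F_\hbar(G)$ has a $*$-structure over $c(\la)=\theta\bar\la+\xi$ if and only if
\[
\hbar^2\in\R,\qquad\theta\in\cG,\qquad\xi\in\Xi .
\]
In that case write $\theta=w\nu$, with $w\in\cW$ and $\nu$ permuting the simple roots, and for a gauge cocycle $u$ put $u^\sharp_\al(\la)=\overline{u_{-\theta\al}(c(\la-\al))}$. Then:
\begin{enumerate}
\item $*_c=L_\xi\,B_w\,\nu\,\tau\,\psi$ is a $*$-structure over $c$.
\item The $*$-structures over $c$ are exactly the maps $\Gamma_u\circ*_c$ for which $uu^\sharp$ is trivial.
\item Two of them, given by $u$ and $u'$, are conjugate under an automorphism if and only if $u'/u=m/m^\sharp$ for a gauge cocycle $m$, up to a trivial cocycle.
\end{enumerate}
\end{thm}

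\begin{proof}
If $*$ is a $*$-structure over $c$, then $*\circ\tau\circ\zeta\colon\F_{\bar\hbar}(G)\to\F_\hbar(G)$ is a multiplicative symmetry over $\la\mapsto\theta\la+\xi$. So the conditions are necessary by Theorem \ref{thm:iso}.

Assume that they hold. Then $*_c$ is an antimultiplicative symmetry over $c$. From $c^2=\id$ we get $\theta^2=1$ and $\xi+\theta\bar\xi=0$. The first equation gives $\nu^2=1$ and $\nu w^{-1}\nu=w$. By Lemma \ref{lem:relations},
\[
(B_w\nu\tau\psi)^2=B_w\,\nu(\tau B_w\tau)\nu=B_w(B_{\nu w^{-1}\nu})^{-1}=\id,
\]
and so $*_c^2=L_{\xi+\theta\bar\xi}=\id$. This proves (i).

By Theorem \ref{thm:aut}, the antimultiplicative symmetries over $c$ are the maps $\Gamma_u\circ*_c$. If $a\in\A_{\al\be}$, then $*_c(a)\in\A_{-\theta\al,-\theta\be}$. Therefore
\begin{equation}\label{eq:sharp}
*_c\,\Gamma_u\,{*_c}(a)=a\,\frac{\mu_r({}^cu_{-\theta\be})}{\mu_l({}^cu_{-\theta\al})}=\Gamma_{u^\sharp}(a).
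\end{equation}
So the square of $\Gamma_u\circ*_c$ is $\Gamma_{uu^\sharp}$, and conjugation by $\Gamma_m$ multiplies $u$ by $m/m^\sharp$. This proves (ii) and (iii).
\end{proof}

\begin{example}
For $GL(n)$ we have $\cG=S_n\times\{\pm1\}$. So the conjugations with $c(0)=0$ that carry a $*$-structure are $\la\mapsto\pm w\bar\la$, where $w\in S_n$ and $w^2=1$. Let $\hbar\ne0$ be real and let $*$ be the $*$-structure of \cite[Prop.~6.2]{KvN}. Since $P/Q$ is cyclic, gauge cocycles can be normalised by $k=1$. The $*$-structures over $\la\mapsto\bar\la$ are therefore given by
\[
t_{ij}\mapsto\frac{\mu_r(u_j)}{\mu_l(u_i)}\,t_{ij}^*,
\]
where $u_1,\dots,u_n\in M$ are non-zero, real on $\R^n$, and such that $u_i(\la)u_j(\la+\om(i))$ is symmetric in $i$ and $j$.
\end{example}

\begin{remark}
Let $\xi=0$ and let $\eta$ be a character of $P$. Then $\Gamma_\eta\circ*_c$ is a $*$-structure if and only if $\eta(\al)=\overline{\eta(\theta\al)}$ on $Q$, a condition which does not involve $\hbar$. Take $\hbar=0$ and let $\la$ tend to infinity in a generic direction. Then $x\cdot y$ tends to $x\otimes y$, and $A_w(\la)$ tends to an element of the normaliser of the torus \cite[\S3]{EV3}. So $\Gamma_\eta\circ*_c$ tends to a real structure on $G$ which preserves the torus and acts on $P$ by $-\theta$. Any two such real structures differ by conjugation with an element of the torus, so all of them arise. In this sense every real form of $G$, with any Cartan subgroup, has a dynamical analogue for real and for imaginary $\hbar$.
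\end{remark}

\section{Pairings on the dynamical real forms}\label{sec:pairing}

In this section we find the pairs of $*$-structures that are compatible with the canonical pairing. The main point is that compatibility compares the braiding with its inverse, and that these differ by a gauge transformation.

\subsection{The canonical pairing}

A pairing of $\h$-Hopf algebroids \cite[Def.~7.1]{KvN} is a bilinear map $\U\times\A\to D$. It sends $\U_{\al\be}\times\A_{\ga\delta}$ into $MT_{-\al-\delta}\cap MT_{-\be-\ga}$, pairing with $1$ gives the counits, and
\begin{gather}
\begin{gathered}
\pair{\mu_l^\U(f)X}{a}=\pair{X}{\mu_l(f)a}=f\circ\pair Xa,\\
\pair{X\mu_r^\U(f)}{a}=\pair{X}{a\mu_r(f)}=\pair Xa\circ f,
\end{gathered}\label{eq:moment}\\
\begin{gathered}
\pair{XY}{a}=\sum\pair X{a_{(1)}}\,T_\varrho\,\pair Y{a_{(2)}},\\
\pair X{ab}=\sum\pair{X_{(1)}}a\,T_\varrho\,\pair{X_{(2)}}b,
\end{gathered}\label{eq:products}\\
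\pair{S^\U(X)}a=S^D\bigl(\pair X{S(a)}\bigr).\label{eq:antipode}
\end{gather}
Here $\varrho$ is the second weight of $a_{(1)}$, respectively $X_{(1)}$, and $S^D(fT_\al)=T_{-\al}\circ f$. Let $\dagger$ and $*$ be $*$-structures on $\U$ and $\A$ over the same conjugation. Then $(\U,\dagger)$ and $(\A,*)$ are \emph{paired} if
\begin{equation}\label{eq:starpair}
\pair{X^\dagger}a=T_{-\ga}\circ\pair X{S(a)^*}^*\circ T_{-\delta},\qquad a\in\A_{\ga\delta}.
\end{equation}

We take $\A=\F_\hbar(G)$ and $\U=\A^\cop$. The latter has the two moment maps and the two weights interchanged, the opposite comultiplication and the antipode $S^{-1}$. For bases $\{e_i\}$ of $\wh V$ and $\{f_k\}$ of $\wh W$ put
\begin{equation}\label{eq:pairing}
\sigma_{V,W}(e_j\cdot f_l)=\sum_{i,k}R^{jl}_{ik}\,f_k\cdot e_i,\qquad \pair{t^V_{ij}}{t^W_{kl}}=R^{jl}_{ik}\,T_{-\om(j)-\om(l)} .
\end{equation}
This is Rosengren's cobraiding \cite{Ro}, written for the exchange matrices of \cite{EV2}. By the proof of Proposition \ref{prop:GLn}, it is for $GL(n)$ the pairing of \cite[\S7.2]{KvN}, including the factor $q^{-1/n}$. We define $\pair\cdot\cdot^-$ in the same way from the braiding $\sigma_{W,V}^{-1}$.

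\begin{lemma}
Both $\pair\cdot\cdot$ and $\pair\cdot\cdot^-$ are pairings of the $\h$-Hopf algebroids $\A^\cop$ and $\A$.
\end{lemma}

\begin{proof}
We extend \eqref{eq:pairing} by \eqref{eq:moment}. This respects the relations \eqref{eq:rel} because the braiding is natural. By \eqref{eq:mult}, the rules \eqref{eq:products} are the two hexagon identities written in bases of fusion products. Since $\sigma_{V^*,W^*}$ is the transpose of $\sigma_{V,W}$, we have
\[
\sigma(e_i^\vee\cdot f_k^\vee)=\sum_{j,l}(f_l^\vee\cdot e_j^\vee)R^{jl}_{ik}.
\]
Hence $\pair{S(t_{ij})}{S(t_{kl})}=S^D\pair{t_{ij}}{t_{kl}}$, which is \eqref{eq:antipode}. These arguments apply to any braiding.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $X\in\A_{\al\al'}$ and $a\in\A_{\be\be'}$. Then:
\begin{enumerate}
\item $\pair X{S^{-1}(a)}=T_{\be'}\circ\pair aX^-\circ T_\be$;
\item $\pair Xa^-=\pair{\Gamma_\vartheta^{-1}X}a$;
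\item $\pair{\Gamma_uX}{\Gamma_ua}=\chi_u(\al,\be)\pair Xa$ for every gauge cocycle $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:moment}, both sides of each identity behave in the same way under the moment maps. So it suffices to consider matrix elements. Pairing $t_{ij}$ with $\sum_mS^{-1}(t_{ml})t_{km}=\delta_{kl}$ gives
\[
\sum_{p,m}\pair{t_{pj}}{S^{-1}(t_{ml})}\circ T_{\om(p)}\circ R^{pm}_{ik}=\delta_{ij}\delta_{kl}T_{\om(l)}.
\]
Multiplying by the inverse of the matrix $R$ proves (i). For any gauge cocycle $u$, \eqref{eq:moment} gives
\begin{equation}\label{eq:onesided}
\pair{\Gamma_ut_{ij}}{t_{kl}}=\frac{u_{\om(j)}}{T_{-\om(k)}(u_{\om(i)})}\,\pair{t_{ij}}{t_{kl}}.
\end{equation}
So (ii) is \eqref{eq:gauss} in the form $\sigma_{W,V}^{-1}=(1\cdot\vartheta)\sigma_{V,W}(\vartheta^{-1}\cdot1)$. Finally, $\Gamma_u$ amounts to multiplying each basis vector of weight $\al$ by $u_\al$. This multiplies $e_j\cdot f_l$ by $k(\al,\be)u_{\om(j)+\om(l)}$ and $f_k\cdot e_i$ by $k(\be,\al)u_{\om(j)+\om(l)}$, which proves (iii).
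\end{proof}

\subsection{Compatible $*$-structures}

Let $c$ satisfy the conditions of Theorem \ref{thm:real}. We put
\[
\Theta=\Gamma_\vartheta^{-1}\ \text{ if $\hbar$ is real},\qquad\Theta=\id\ \text{ if $\hbar$ is imaginary}.
\]
In the first case $\Theta$ is conjugation by $\mu_l(q^{(\la,\la)})/\mu_r(q^{(\la,\la)})$. The two definitions agree for $\hbar=0$.

\begin{lemma}\label{lem:starc}
For $*=*_c$ we have $\pair{a^*}{X^*}^-=\pair{\Theta X}a^*$.
\end{lemma}

\begin{proof}
We apply the factors of $*_c$ to the first equation in \eqref{eq:pairing}. The maps $L_\xi$ and $B_w$ commute with $\sigma$ and with the product, so they preserve both pairings.

For generic $\hbar$ and irreducible $V$ and $W$, the module $V\otimes W$ is generated by the product of a highest and a lowest weight vector, on which $\cR$ acts as $\cR_0$. This characterises $\sigma$. It follows that $\nu$ and $\zeta$ carry $\sigma$ to $\sigma$, that $\tau$ carries $\sigma_{V,W}$ to $\sigma_{W^\tau,V^\tau}$, and that the $R$-matrix for $-\hbar$ is $\cR^{-1}$. By continuity these facts also hold at roots of unity.

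So $\nu$ and $\zeta$ preserve both pairings, and $\tau$ does so while interchanging the arguments. The map $\kappa$ carries $\sigma_{V,W}$ to $\cR\,\sigma_{V,W}\cR^{-1}=\cR\circ\mathrm{flip}$, which is $\sigma_{W,V}^{-1}$ for $-\hbar$. So $\kappa$ interchanges the two pairings. Hence $\pair{a^*}{X^*}^-$ equals $(\pair Xa^-)^*$ for real $\hbar$ and $\pair Xa^*$ for imaginary $\hbar$. Now use Lemma \ref{lem:pairing}(ii).
\end{proof}

\begin{thm}\label{thm:pairs}
Let $*=\Gamma_u\circ*_c$ and $\dagger$ be $*$-structures on $\A=\F_\hbar(G)$ over $c$. Then $(\A^\cop,\dagger)$ and $(\A,*)$ are paired by $\pair\cdot\cdot$ if and only if $\dagger=\Gamma_m\circ\Theta\circ*$ for a gauge cocycle $m$ with
\begin{equation}\label{eq:m}
m_{\al+\ga}=m_\al,\qquad T_{-\be}(m_\al)=\chi_u(\al,\be)\,m_\al,\qquad\al,\be\in P,\ \ga\in Q .
\end{equation}
In particular:
\begin{enumerate}
\item If $\chi_u=1$, then $\Theta\circ*$ is a $*$-structure and it is paired with $*$. This applies to $*_c$, and to every $*$-structure if $P/Q$ is cyclic.
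\item If $G$ is semisimple, there are no other pairs.
\item The $*$-structure $*$ is paired with itself if and only if $|q|=1$ and $\chi_u=1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $S(a)^*=S^{-1}(a^*)$, see \cite[Lemma 2.9]{KR}. So by Lemma \ref{lem:pairing}(i), condition \eqref{eq:starpair} reads
\[
\pair{X^\dagger}a=\bigl(\pair{a^*}X^-\bigr)^*.
\]
Put $X=Y^*$, where the weights of $Y$ lie in $\al+Q$ and those of $a$ lie in $\be+Q$. Since $*=*^{-1}=*_c\circ\Gamma_u^{-1}$, Lemmas \ref{lem:starc} and \ref{lem:pairing}(iii) show that the right hand side is $\chi_u(\al,\be)^{-1}\pair{\Theta Y}a$. By Theorem \ref{thm:aut} we can write $\dagger\circ*=\Gamma_m\circ\Theta$. Then the condition becomes $\pair{\Gamma_mY}a=\chi_u(\al,\be)^{-1}\pair Ya$ for all such $Y$ and $a$. By \eqref{eq:onesided} this means that
\begin{equation}\label{eq:entries}
T_{-\om(k)}(m_{\om(i)})=\chi_u(\om(i),\om(k))\,m_{\om(j)}\qquad\text{whenever }R^{jl}_{ik}\ne0 .
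\end{equation}

Clearly \eqref{eq:m} implies \eqref{eq:entries}. Conversely, assume \eqref{eq:entries}. The vector $\sigma(v_\La\cdot v_\Pi)$ is a non-zero multiple of $v_\Pi\cdot v_\La$. This gives the second equation of \eqref{eq:m} for dominant $\al$ and $\be$, and the cocycle relation extends it to $P$. Next choose $\La$ with $[\La(h_i)]_i\ne0$. The vector $\sigma(v_\La\cdot F_iv_\La)$ is a non-zero multiple of $F_iv_\La\otimes v_\La$, and by \eqref{eq:depthone} its component along $v_\La\cdot F_iv_\La$ is not zero. Hence $m_{\La-\al_i}=m_\La$. Applying $T_{-\be}$ and multiplying by $m_\be$ gives $m_{\be+\La-\al_i}=m_{\be+\La}$ for all $\be\in P$. This proves \eqref{eq:m}.

For (i) we take $m=1$, and it remains to check that $\Theta\circ*$ is an involution for real $\hbar$. In that case $\vartheta_\al\vartheta^\sharp_\al=q^{-2(\bar\xi,\theta\al)}$, which is a trivial cocycle because $\xi\in\Xi$. Since gauge transformations commute, \eqref{eq:sharp} gives $*\circ\Theta\circ*=\Theta^{-1}$, as required.

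If $G$ is semisimple and $N$ is the order of $P/Q$, then \eqref{eq:m} gives $m_\al^N\sim m_{N\al}=m_0\sim1$. So all $m_\al$ are constant, $m$ is trivial and $\chi_u=1$. This proves (ii).

For (iii), $\dagger=*$ means that $\Gamma_m=\Theta^{-1}$. If $\hbar\neq0$ is real, this gives $\vartheta_{\al_i}\sim m_{\al_i}=m_0\sim1$, which is false. If $|q|=1$, it means that $m$ is trivial, and then \eqref{eq:m} holds if and only if $\chi_u=1$.
\end{proof}

For real $\hbar$ one $*$-structure is still enough if the pairing is changed. Let $\Theta^{1/2}$ be conjugation by $\mu_l(q^{(\la,\la)/2})/\mu_r(q^{(\la,\la)/2})$.

\begin{cor}\label{cor:self}
Let $\hbar$ be real, $c(0)=0$ and $\chi_u=1$. Then $(\A^\cop,*)$ and $(\A,*)$ are paired by $(X,a)\mapsto\pair{\Theta^{1/2}X}a$.
\end{cor}

\begin{proof}
Since $\xi=0$, formula \eqref{eq:sharp} gives $*\circ\Theta^{1/2}\circ*=\Theta^{-1/2}$. So $\Theta^{1/2}$ is an isomorphism from $(\A,*)$ to $(\A,\Theta\circ*)$, and we apply Theorem \ref{thm:pairs}(i).
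\end{proof}

\begin{example}
For the dynamical $U(n)$ quantum group, $t_{ij}^*$ has weight $(-\om(i),-\om(j))$. So
\[
\Theta(t_{ij}^*)=\frac{\mu_l(q^{-2(\la,\om(i))})}{\mu_r(q^{-2(\la,\om(j))})}\,t_{ij}^*,\qquad(\la,\om(i))=\la_i-\frac1n\sum_k\la_k .
\]
This is the element $t_{ij}^\dagger$ of \cite[Lemma 7.10]{KvN}. Thus \cite[Thm.~7.11]{KvN} is a case of Theorem \ref{thm:pairs}(i). By Corollary \ref{cor:self}, $\F_R(U(n))^\cop$ and $\F_R(U(n))$ are themselves paired as $\h$-Hopf $*$-algebroids.
\end{example}

\begin{remark}
The condition $\chi_u=1$ cannot be dropped. The simple groups for which $P/Q$ is not cyclic are the groups $\mathrm{Spin}(4k)$, $k\ge2$. For these, choose integral coordinates $x_1,x_2,\dots$ on $P$ such that $Q$ is given by $x_1,x_2\in2\Z$, and put $u_\al(\la)=(\cos\pi x_1(\la))^{x_2(\al)}$. This is a gauge cocycle with $k(\al,\be)=(-1)^{x_1(\al)x_2(\be)}$, so $\chi_u\ne1$. For $c(\la)=\bar\la$ the cocycle $u_\al u^\sharp_\al=(-1)^{x_1(\al)x_2(\al)}$ is trivial. Hence $\Gamma_u\circ*_c$ is a $*$-structure, and by Theorem \ref{thm:pairs}(ii) no $*$-structure is paired with it by $\pair\cdot\cdot$.
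\end{remark}

\end{document}
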